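\documentclass[12pt,reqno]{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\barM}{\overline M}
\newcommand{\barD}{\overline\Delta{}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[Spectral gaps for forms on cyclic coverings]
{Spectral gaps for differential forms on cyclic coverings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
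  Ann\'e, Carron and Post opened gaps in the spectrum of the Hodge--de
  Rham operator on a cyclic covering by shrinking a hypersurface to a
  thin handle between two cones. We give a short proof of their gap
  theorem and of the spectral convergence behind it. It rests on one
  integration by parts against a logarithmic weight, and it yields norm
  resolvent convergence. We also show that their description of the
  limit operator has to be corrected in one case, which does not affect
  the existence of gaps.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The spectrum of a periodic Laplacian is a union of bands, and one would
like to separate these bands by a choice of metric. For functions this
was done by O.~Post~\cite{P}, and on arbitrary non-compact coverings by
R.~Schoen and H.~Tran~\cite{ST}. For differential forms the topology can
prevent it~\cite{car}. The positive result is the following theorem of
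C.~Ann\'e, G.~Carron and O.~Post \cite[Theorem~B and Section~6]{ACP}.

Let $M$ be a closed manifold of dimension $n+1\ge2$, and let $\Sigma$ be
a closed two-sided hypersurface with Betti numbers $b_q$. We call a
degree $p\in\{0,\dots,n+1\}$ \emph{admissible} unless $n$ is even,
$b_{n/2}\ne0$ and $p\in\{n/2,n/2+1\}$.

\begin{theo}
  \label{thmA}
  Suppose that $M\setminus\Sigma$ is connected, and let $X\to M$ be the
  $\Z$-covering defined by $\Sigma$. There are smooth periodic metrics
  $\tilde g_\eps$ on $X$ such that, in each admissible degree, the
  number of gaps in the (essential) spectrum of the Hodge--de Rham
  operator tends to infinity as $\eps\to0$. This also holds for the
  direct sum over all admissible degrees, which is the whole operator if
  $n$ is odd or $b_{n/2}=0$.
\end{theo}

The gaps come from a degeneration of $M$, introduced in~\cite{ACP} after
work of Ann\'e and B.~Colbois~\cite{AC}. Fix any metric $h$ on $\Sigma$
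and any $L>0$. The manifold $M_\eps$ is obtained by replacing a collar
of $\Sigma$ with a handle $([0,L]\times\Sigma,dt^2+\eps^2h)$ placed
between two cones $([\eps,1]\times\Sigma,dr^2+r^2h)$. In the limit one
sees the segment $[0,L]$ and a manifold $\barM$ with two conical tips.

Let $\barD^p$ be the operator associated with the quadratic form
$\|du\|^2+\|\delta u\|^2$ on the space of all $L^2$ $p$-forms on $\barM$
for which it is finite. Put
$\sigma^{\mathrm D}=\{(\pi k/L)^2\,;\,k\ge1\}$ and
$\sigma^{\mathrm N}=\sigma^{\mathrm D}\cup\{0\}$.

\begin{theo}
  \label{thmB}
  Let $p$ be admissible. As $\eps\to0$, the $k$-th eigenvalue of
  $M_\eps$ on $p$-forms converges to the $k$-th element of the union,
  counted with multiplicity, of the spectrum of $\barD^p$ and of
  \begin{itemize}
  \item $b_{p-1}$ copies of $\sigma^{\mathrm N}$ and $b_p$ copies of
    $\sigma^{\mathrm D}$, if $p<(n+1)/2$;
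  \item $b_p$ copies of $\sigma^{\mathrm N}$ and $b_{p-1}$ copies of
    $\sigma^{\mathrm D}$, if $p>(n+1)/2$;
  \item $b_{p-1}+b_p$ copies of $\sigma^{\mathrm N}$, if $p=(n+1)/2$.
  \end{itemize}
\end{theo}

In~\cite{ACP} the operator on $\barM$ is expressed through the minimal
and maximal extensions of $D=d+\delta$. The two descriptions compare as
follows.

\begin{theo}
  \label{thmC}
  Let $p$ be admissible.
  \begin{enumerate}
  \item[(i)] If $p=(n+1)/2$, then $\barD^p$ is $D_{\min}\circ D_{\max}$
    on $p$-forms.
  \item[(ii)] If $p\ne(n+1)/2$, then $\barD^p$ is
    $D_{\max}\circ D_{\min}$ on $p$-forms, unless
    \begin{equation}
      \label{eq:star}\tag{$*$}
      \begin{gathered}
        \text{$n$ is even, $p\in\{n/2,n/2+1\}$, and the Laplacian of
          $(\Sigma,h)$}\\
        \text{has an eigenvalue in ${]}0,3/4{[}$ on exact $p$-forms.}
      \end{gathered}
    \end{equation}
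  \item[(iii)] In the case~\eqref{eq:star}, the two operators in
    \textup{(ii)} have different sequences of eigenvalues.
  \end{enumerate}
\end{theo}

Theorems~\ref{thmB} and~\ref{thmC} prove the main theorem
\cite[Theorem~C]{ACP} as it is stated, except in the
case~\eqref{eq:star}. In that case they show that the statement is
false, and that it becomes true when the Friedrichs extension
$D_{\max}\circ D_{\min}$ is replaced by $\barD^p$. An example is $p=1$
with $\Sigma$ a round $2$-sphere of radius $2$. Scaling $h$ down
removes~\eqref{eq:star}, so the application to gaps is not affected.

\subsection*{Remarks}
The only earlier proof that we know is that of~\cite{ACP}; its technique
was extended to other degenerations by Ann\'e and
J.~Takahashi~\cite{AT}. It splits eigenforms into five types and into
high and low transversal modes, expands the low modes in Bessel
functions, and matches values and derivatives at the ends of the handle.
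Test forms are then transplanted in both directions.

Our proof of Theorems~\ref{thmA} and~\ref{thmB} needs none of these
steps. Lemma~\ref{lem:log} controls all the non-harmonic transversal
modes at once, for any form of finite energy. This leaves finitely many
functions of one variable. We then pass to the limit in the first order
equation $(D-\im)u=F$. The limit operator is symmetric, so the limit
equation has at most one solution, and no test forms have to be
constructed. The argument also covers the non-admissible degrees, where
$\barM$ and the segment stay coupled (Theorem~\ref{thm:res}). We do not
discuss the spin Dirac operator, which is also treated in~\cite{ACP}.

Several ingredients are classical. Homotopy formulas built from the
Hodge theory of the cross-section belong to the $L^2$-cohomology of
cones and warped products~\cite{C,Z}, and the conical part of
Lemma~\ref{lem:sym} is J.~Cheeger's $L^2$-Stokes theorem~\cite{C}.
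Lemmas~\ref{lem:ode} and~\ref{lem:min} are in substance contained in the
work of J.~Br\"uning with R.~Seeley~\cite{BS} and with
M.~Lesch~\cite{BL}. Deducing spectral convergence from compactness and
uniqueness is a standard scheme, see for instance~\cite{St}. We prove
all these statements in the form in which we use them.

Sections~\ref{sec:geo} and~\ref{sec:neck} set up the geometry and the
operators, and Section~\ref{sec:asymp} contains the two estimates.
Theorems~\ref{thmB} and~\ref{thmC} are proved in
Section~\ref{sec:limit}, and Theorem~\ref{thmA} in
Section~\ref{sec:covering}.

\section{The geometric set-up}
\label{sec:geo}

Take a metric on $M$ which is a product with cross-section $(\Sigma,h)$
near $\Sigma$, and remove a smaller open collar. Attaching the cones
$\mcC^\pm=({]}0,1]\times\Sigma,dr^2+r^2h)$ to the two boundary copies of
$\Sigma$ gives $\barM$; the tips are not part of $\barM$. For
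$0<\eps\le1/2$, cut the cones down to $\mcC^\pm_\eps=\{\eps\le r\le1\}$
and join them by the handle $\mcA_\eps=([0,L]\times\Sigma,dt^2+\eps^2h)$,
with $t=0$ on $\mcC^-_\eps$ and $t=L$ on $\mcC^+_\eps$. This is
$M_\eps$. On the \emph{neck}
$\mcM_\eps=\mcC_\eps^-\cup\mcA_\eps\cup\mcC_\eps^+$ the metric is
\[
  d\tau^2+\rho(\tau)^2h,\qquad \eps\le\rho\le1,\qquad|\rho'|\le1,
\]
where $d\tau=dt$, $\rho=\eps$ on the handle and $d\tau=\pm dr$, $\rho=r$
on $\mcC^\pm_\eps$. We also put $d\tau=\pm dr$ on $\mcC^\pm$. Thus
$M_\eps$ is $M$ with a Lipschitz metric $g_\eps$.

Forms are complex valued, and $\delta$ is the formal adjoint of $d$. Put
\[
  \|u\|_1^2=\|u\|^2+\|du\|^2+\|\delta u\|^2 .
\]
For a Lipschitz metric, the elliptic operator $D=d+\delta$ has Lipschitz
principal coefficients and bounded lower order terms. By Friedrichs'
lemma~\cite{F} the usual interior regularity therefore holds: if $u$ and
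$Du$ are $L^2$ on an open set, then $u$ is $H^1$ on compact subsets,
with the corresponding estimate. For compactly supported $H^1$ forms,
$d^2=0$ gives
\begin{equation}
  \label{eq:orth}
  \|(D\pm\im)u\|^2=\|u\|^2+\|Du\|^2=\|u\|_1^2 .
\end{equation}

We include the Floquet parameter $\theta\in[0,2\pi]$ from the start. Let
$\mcW_{\eps,\theta}$ be the space of $H^1$ forms on $M_\eps$ cut along
$\{t=L\}$ whose trace from the handle is $\e^{\im\theta}$ times their
trace from $\mcC^+_\eps$. These are the $H^1$ forms with values in a
flat Hermitian line bundle. Hence~\eqref{eq:orth} holds for them, and
$D$ defines a self-adjoint operator $D_{\eps,\theta}$ with domain
$\mcW_{\eps,\theta}$ and compact resolvent. We write
$\lambda^p_k(\eps,\theta)$ for the eigenvalues of $D_{\eps,\theta}^2$ on
$p$-forms. Theorem~\ref{thmB} concerns $\theta=0$.

On $\barM$, let $\mcW=\bigoplus_p\mcW^p$ be the space of $L^2$ forms $u$
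such that $du$ and $\delta u$, taken in the weak sense, are $L^2$. No
condition is imposed at the tips. Then $\mcW^p$ is the form domain of
$\barD^p$, and it consists of the $p$-forms in $\dom D_{\max}$.
By~\eqref{eq:orth}, $\dom D_{\min}$ is the closure in
$(\mcW,\|\cdot\|_1)$ of the compactly supported forms.

\section{Description of the operators on the neck}
\label{sec:neck}

This section applies both to $\mcM_\eps$ and to the cones $\mcC^\pm$.
Let $\nu$ be multiplication by $n/2-q$ on the $q$-forms of $\Sigma$. As
in~\cite{BS,ACP}, we write $u\simeq(\alpha,\beta)$ if
\[
  u=\rho^{-\nu}\alpha+d\tau\wedge\rho^{-\nu}\beta ,
\]
where $\alpha(\tau)$ and $\beta(\tau)$ are forms on $\Sigma$. Let
$|\cdot|$ be the norm of $L^2(\Sigma,h)$ and put
$|u|^2=|\alpha|^2+|\beta|^2$, so that $\|u\|^2=\int|u|^2\,d\tau$.
Differentiating, and then taking the adjoint, we find
\begin{equation}
  \label{eq:d}
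  \begin{aligned}
    du&\simeq\Bigl(\frac{d_\Sigma\alpha}\rho,\
       \alpha'-\frac{\rho'\nu\alpha+d_\Sigma\beta}\rho\Bigr),\\
    -\delta u&\simeq\Bigl(\beta'+\frac{\rho'\nu\beta-\delta_\Sigma\alpha}\rho,\
       \frac{\delta_\Sigma\beta}\rho\Bigr).
  \end{aligned}
\end{equation}
In particular the spectral projections of $\Delta_\Sigma$, applied to
$\alpha$ and $\beta$, commute with $d$ and $\delta$. We denote by $P$
the projection onto the harmonic forms of $\Sigma$.

\begin{lem}
  \label{lem:K}
  There are a constant $c=c(\Sigma,h)$ and an operator $K$, acting on
  each slice and preserving $H^1$ regularity, such that
  \[
    u-Pu=dKu+Kdu\qquad\text{and}\qquad|Ku|\le c\rho|u| .
  \]
\end{lem}
\begin{proof}
  Let $G$ be the Green operator of $\Delta_\Sigma$. Put
  $K=\delta_\Sigma G$, and let $c$ be its norm on $L^2(\Sigma,h)$. The
  Hodge decomposition reads $1-P=d_\Sigma K+Kd_\Sigma$. Extend $K$ by
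  $K(d\tau\wedge\omega)=-d\tau\wedge K\omega$. It does not depend on
  $\tau$, so it anticommutes with $d\tau\wedge\partial_\tau$, and the
  identity follows. Since $K$ lowers the degree by one,
  $Ku\simeq\rho\,(K\alpha,-K\beta)$.
\end{proof}

The part $Pu$ is described by finitely many functions. Fix an
orthonormal basis of the harmonic $q$-forms of $\Sigma$ for each $q$.
For a basis element $\eta$ of degree $q$, we call
\[
  a=\ip\alpha\eta\quad\text{(of \emph{weight} $n/2-q$)},\qquad
  b=\ip\beta\eta\quad\text{(of \emph{weight} $q-n/2$)}
\]
\emph{coefficients} of $u$. All weights lie in $\frac12\Z$. A
coefficient $f$ of weight $\kappa$ consists of functions $f_\pm(r)$ on
the cones and a function $f_\mcA(t)$ on the handle. By~\eqref{eq:d},
\begin{equation}
  \label{eq:coef}
  f_\mcA,\quad f_\mcA',\quad f_\pm,\quad f_\pm'-\frac\kappa rf_\pm
  \qquad\text{have $L^2$-norm at most $\|u\|_1$.}
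\end{equation}
On the handle, $D$ acts on the coefficients by $(a,b)\mapsto(-b',a')$,
whatever the value of $\eps$. For $u\in\mcW_{\eps,\theta}$ we have
\begin{equation}
  \label{eq:glue}
  f_\mcA(0)=f_-(\eps),\qquad f_\mcA(L)=\e^{\im\theta}f_+(\eps).
\end{equation}

\section{Asymptotic estimates}
\label{sec:asymp}

Constants $C$ are independent of $\eps$ and $\theta$.

\subsection{Non-harmonic terms}
The next estimate is the main point of the proof. It says that $u-Pu$
cannot concentrate where the neck is thin.

\begin{lem}
  \label{lem:log}
  Every $u\in\mcW_{\eps,\theta}$ satisfies
  \[
    \int_{\mcM_\eps}\log(1/\rho)\,|u-Pu|^2\,d\tau\le2c\,\|u\|_1^2 .
  \]
\end{lem}
\begin{proof}
  We work on $\mcM_\eps$, where the jump of $u$ is removed by
  multiplying $u$ by $\e^{\im\theta}$ on $\mcC_\eps^+$. The Lipschitz
  function $w=\log(1/\rho)$ vanishes at both ends of the neck. So
  Lemma~\ref{lem:K} and an integration by parts give
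  \begin{align*}
    \int w\,|u-Pu|^2\,d\tau
    &=\ip{Ku}{\delta(wu)}+\ip{Kdu}{wu}\\
    &\le c\int\bigl(\rho|w'|\,|u|+\rho w\,|\delta u|+\rho w\,|du|\bigr)
       |u|\,d\tau .
  \end{align*}
  It remains to note that $\rho|w'|=|\rho'|\le1$ and $0\le\rho w\le1$.
\end{proof}

\subsection{Harmonic terms}

\begin{lem}
  \label{lem:ode}
  Let $\kappa$ be real and $0\le\eps\le1/2$. Suppose that $f$ and
  $\psi=f'-\kappa f/r$ have norm at most $1$ in $L^2({]}\eps,1{[})$.
  Then, for $\eps<s\le r\le1$:
  \begin{enumerate}
  \item[(i)] if $\kappa\ge1/2$, then $|f(r)|^2\le Cr\log(\e/r)$, with
    $C=C(\kappa)$;
  \item[(ii)] if $\kappa\le0$, then
    $|f(r)-(r/s)^\kappa f(s)|\le\sqrt r$;
  \item[(iii)] if $\eps=0$, the bound in \textup{(i)} holds whenever
    $|\kappa|\ge1/2$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For all $r,s\in{]}\eps,1]$ we have
  \[
    f(r)=(r/s)^\kappa f(s)+\int_s^r(r/x)^\kappa\psi(x)\,dx .
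  \]
  The Cauchy--Schwarz inequality gives (ii). With $s=1$ it also gives
  (i), because $(r/x)^{2\kappa}\le r/x$ for $x\ge r$, and because $f(1)$
  is controlled by the $H^1$-norm of $f$ on $[1/2,1]$. If $\eps=0$, then
  $\liminf_{s\to0}s|f(s)|^2=0$ since $f\in L^2$. For $\kappa\le-1/2$,
  (ii) then gives $|f(r)|\le\sqrt r$.
\end{proof}

\section{The limit problem}
\label{sec:limit}

\subsection{The limit operator}
Let $\mcA=([0,L]\times\Sigma,dt^2+h)$ and consider the spaces of forms
\[
  \mcH=L^2(\barM)\oplus L^2(\mcA),\qquad
  \mcH_0=L^2(\barM)\oplus PL^2(\mcA).
\]
Let $\Pi$ be the orthogonal projection onto $\mcH_0$. We define an
isometry $J_\eps\colon L^2(M_\eps)\to\mcH$ as follows: the part of a
form outside the handle is extended by zero to $\barM$, and the part on
the handle is sent to the form on $\mcA$ with the same $(\alpha,\beta)$.
It preserves degrees, and $J_\eps J_\eps^*\to1$ strongly as $\eps\to0$.

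The coefficients $f_\pm$ of a form in $\mcW$ have limits $f_\pm(0)$ at
the tips. Indeed, they belong to $H^1({]}0,1{[})$ if $\kappa=0$, and
Lemma~\ref{lem:ode}\,(iii) gives
\begin{equation}
  \label{eq:tip}
  f_\pm(0)=0\qquad\text{if $\kappa\ne0$.}
\end{equation}
Let $\mcW_{0,\theta}$ be the set of $u\in\mcW\oplus PH^1(\mcA)$ whose
coefficients of weight $\kappa\ge0$ satisfy
\begin{equation}
  \label{eq:bc}
  f_\mcA(0)=f_-(0),\qquad f_\mcA(L)=\e^{\im\theta}f_+(0).
\end{equation}
For $\kappa>0$ this is the Dirichlet condition on $[0,L]$. Nothing is
required for $\kappa<0$. Let $D_{0,\theta}$ be the operator $d+\delta$
in $\mcH_0$ with the dense domain $\mcW_{0,\theta}$.

\begin{lem}
  \label{lem:sym}
  The operator $D_{0,\theta}$ is symmetric.
\end{lem}
\begin{proof}
  It suffices to show that $\ip{du}v=\ip u{\delta v}$ for
  $u,v\in\mcW_{0,\theta}$. For small $s>0$ let $\chi$ be a smooth
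  function of $r$, equal to $0$ for $r\le s$ and to $1$ for $r\ge2s$ and
  outside the cones, with $0\le r\chi'\le4$. Since $\chi u$ has compact
  support in $\barM$,
  \[
    \ip{du}v_{\barM}-\ip u{\delta v}_{\barM}
    =-\lim_{s\to0}\ip{d\chi\wedge u}v .
  \]
  By Lemma~\ref{lem:K} and the identity
  $d\chi\wedge dKu=-d(d\chi\wedge Ku)$,
  \[
    \ip{d\chi\wedge(u-Pu)}v
    =\ip{d\chi\wedge Kdu}v-\ip{d\chi\wedge Ku}{\delta v}.
  \]
  This is bounded by
  $4c\int_{s\le r\le2s}(|du||v|+|u||\delta v|)\,dr$, which tends to $0$.

  For each $\eta$, let $a$ be the first coefficient of $u$ and $b$ the
  second coefficient of~$v$. They contribute
  $\int\chi'(a_+\bar b_+-a_-\bar b_-)\,dr$ to $\ip{d\chi\wedge Pu}v$.
  Letting $s\to0$ and adding the boundary terms of $\mcA$, we obtain
  \[
    \ip{du}v-\ip u{\delta v}
    =\sum_\eta\Bigl(\bigl[a_\mcA\bar b_\mcA\bigr]_0^L
       -(a_+\bar b_+)(0)+(a_-\bar b_-)(0)\Bigr).
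  \]
  The weights of $a$ and $b$ are opposite. If one of them is positive,
  each term vanishes by~\eqref{eq:tip} and~\eqref{eq:bc}. If both are
  zero, the terms cancel by~\eqref{eq:bc}.
\end{proof}

\subsection{Convergence}
Let $\eps_m\to0$ and $\theta_m\to\theta$. We abbreviate
$J_m=J_{\eps_m}$ and $D_m=D_{\eps_m,\theta_m}$.

\begin{lem}
  \label{lem:comp}
  Let $u_m\in\dom D_m$ with $\|u_m\|_1$ bounded. Along a subsequence,
  $J_mu_m$ converges in norm to some $u\in\mcW_{0,\theta}$, and
  $\Pi J_mD_mu_m\wto D_{0,\theta}u$ weakly.
\end{lem}
\begin{proof}
  We may assume $\|u_m\|_1\le1$. By~\eqref{eq:coef} the coefficients
  $f_{m,\mcA}$ of $u_m$ are bounded in $H^1([0,L])$, hence uniformly
  bounded. By~\eqref{eq:glue} and Lemma~\ref{lem:ode}\,(i), (ii), the
  $f_{m,\pm}$ are uniformly bounded too. With Lemma~\ref{lem:log} we
  get, for $\eps_m<s<1$,
  \begin{equation}
    \label{eq:tight}
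    \|u_m\|^2_{L^2(\{\eps_m<r<s\})}\le Cs+\frac C{|\log s|},\qquad
    \|u_m-Pu_m\|^2_{L^2(\mcA_{\eps_m})}\le\frac C{|\log\eps_m|}.
  \end{equation}
  By interior regularity and Rellich's theorem, a subsequence of $u_m$
  converges weakly in $H^1$ and strongly in $L^2$ on each compact subset
  of $\barM$. We can also arrange that the $f_{m,\mcA}$ converge weakly
  in $H^1$ and uniformly. By~\eqref{eq:tight}, $J_mu_m$ then converges
  in norm to some $u\in\mcH_0$. As $du_m$ and $\delta u_m$ are both
  bounded in $L^2$, we have $u\in\mcW\oplus PH^1(\mcA)$. The bounded
  sequence $\Pi J_mD_mu_m$ converges weakly to $Du$ on $\mcA$ and on
  compact subsets of $\barM$, hence weakly in $\mcH_0$.

  It remains to check~\eqref{eq:bc}. If $\kappa>0$, then
  $f_{m,\pm}(\eps_m)\to0$ by Lemma~\ref{lem:ode}\,(i). If $\kappa=0$,
  then $|f_{m,\pm}(\eps_m)-f_{m,\pm}(r)|\le\sqrt r$ by
  Lemma~\ref{lem:ode}\,(ii), and $f_{m,\pm}(r)\to f_\pm(r)$ for each
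  $r>0$. In both cases $f_{m,\pm}(\eps_m)\to f_\pm(0)$,
  so~\eqref{eq:bc} is the limit of~\eqref{eq:glue}.
\end{proof}

The following result needs no assumption on the cohomology of $\Sigma$.

\begin{thm}
  \label{thm:res}
  The operator $D_{0,\theta}$ is self-adjoint with compact resolvent,
  and
  \[
    R_m:=J_m(D_m-\im)^{-1}J_m^*\longrightarrow
    R:=(D_{0,\theta}-\im)^{-1}\Pi
  \]
  in operator norm.
\end{thm}
\begin{proof}
  Let $F_m\wto F$ in $\mcH$ and put $u_m=(D_m-\im)^{-1}J_m^*F_m$.
  By~\eqref{eq:orth}, $\|u_m\|_1\le\|F_m\|$, so Lemma~\ref{lem:comp}
  applies to every subsequence of $(u_m)$. Since
  $J_m(D_m-\im)u_m=J_mJ_m^*F_m\wto F$, each limit $u$ that it provides
  solves
  \[
    (D_{0,\theta}-\im)u=\Pi F .
  \]
  Thus $D_{0,\theta}-\im$ is onto, and in the same way so is
  $D_{0,\theta}+\im$. By Lemma~\ref{lem:sym}, $D_{0,\theta}$ is
  self-adjoint. Hence $u=RF$, and we have proved that
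  \begin{equation}
    \label{eq:ws}
    F_m\wto F\quad\Longrightarrow\quad R_mF_m\to RF .
  \end{equation}
  In particular $R_m\to R$ strongly. Given $F_m\wto F$, choose
  $k_1<k_2<\cdots$ with $\|(R_{k_m}-R)F_m\|\le1/m$.
  Applying~\eqref{eq:ws} to the sequence $(R_{k_m})$, we find
  $RF_m\to RF$. So $R$ is compact, and $(R_m-R)F_m\to0$ for every weakly
  convergent sequence $(F_m)$. The same holds along subsequences, and
  the unit ball of $\mcH$ is weakly sequentially compact. Therefore
  $\|R_m-R\|\to0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thmB}}
The operators $R_m^*R_m=J_m(D_m^2+1)^{-1}J_m^*$ preserve degrees and
converge in norm to $(D_{0,\theta}^2+1)^{-1}\Pi$. So $D_{0,\theta}^2$
preserves degrees too. Let $\lambda_k^p(0,\theta)$ be its eigenvalues on
$p$-forms. The min-max principle gives
\begin{equation}
  \label{eq:conv}
  \lambda^p_k(\eps_m,\theta_m)\to\lambda^p_k(0,\theta)
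  \qquad\text{for all $k$ and $p$.}
\end{equation}
The quadratic form of $D_{0,\theta}^2$ in degree $p$ is
\[
  \|du\|^2_{L^2(\barM)}+\|\delta u\|^2_{L^2(\barM)}
  +\sum_f\int_0^L|f_\mcA'|^2\,dt ,
\]
defined on the $p$-forms in $\mcW_{0,\theta}$. The sum runs over $b_p$
coefficients of weight $n/2-p$ and $b_{p-1}$ coefficients of weight
$p-1-n/2$. The degree $p$ is admissible exactly when none of them has
weight zero. In that case~\eqref{eq:bc} involves neither $\theta$ nor
$\barM$. The operator is then the direct sum of $\barD^p$, a Dirichlet
Laplacian on $[0,L]$ for each coefficient of positive weight, and a
Neumann Laplacian for each coefficient of negative weight. This is the
list in the theorem.\qed

\subsection{Comparison with $D_{\min}$ and $D_{\max}$}
This subsection is needed only for Theorem~\ref{thmC}.

\begin{lem}
  \label{lem:min}
  Let $p$ be admissible. Then $\mcW^p\subset\dom D_{\min}$ if and only
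  if
  \begin{equation}
    \label{eq:cond}
    \mu^2+\Bigl(\frac{n+1}2-p\Bigr)^2\ge1
  \end{equation}
  for every eigenvalue $\mu^2$ of $\Delta_\Sigma$ on exact $p$-forms.
\end{lem}
\begin{proof}
  We work on one cone, with $\tau=r$. Let $u\simeq(\alpha,\beta)$ belong
  to $\mcW^p$, and let $\varphi$ be a co-exact $(p-1)$-eigenform of
  $\Delta_\Sigma$ of norm one, with eigenvalue $\mu^2$, $\mu>0$.
  By~\eqref{eq:d}, the vector
  $y=(\ip\alpha{d_\Sigma\varphi/\mu},\ip\beta\varphi)$ satisfies
  \[
    \Bigl\|y'-\frac1rBy\Bigr\|_{L^2}\le\|u\|_1,\qquad
    B=\begin{pmatrix}\frac n2-p&\mu\\\mu&p-1-\frac n2\end{pmatrix}.
  \]
  The eigenvalues of $B$ are
  $\kappa_\pm=-\frac12\pm\sqrt{\mu^2+(\frac{n+1}2-p)^2}$. We have
  $\kappa_-<-1/2<\kappa_+$, and~\eqref{eq:cond} means that
  $\kappa_+\ge1/2$.

  Assume~\eqref{eq:cond}. To show that $u\in\dom D_{\min}$, we may
  suppose that $u$ is supported in the part $r\le1/2$ of the cone. Its
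  expansion along the eigenspaces of $\Delta_\Sigma$ converges in
  $\|\cdot\|_1$, so we may also suppose that $\alpha$ and $\beta$ lie in
  a single eigenspace, with eigenvalue $\mu^2\ge0$. Write $u=u_1+u_2$,
  where $u_1$ consists of the co-exact part of $\alpha$ and the exact
  part of $\beta$. If $\mu=0$ then $u_1=0$, and otherwise~\eqref{eq:d}
  gives $\mu^2|u_1|^2/r^2\le|du|^2+|\delta u|^2$. Hence $u_1/r\in L^2$.
  The form $u_2$ is described by finitely many vectors $y$ if $\mu>0$,
  and by coefficients of non-zero weight if $\mu=0$. After diagonalising
  $B$, Lemma~\ref{lem:ode}\,(iii) gives $|u_2|^2\le Cr\log(\e/r)$. The
  functions
  \[
    \chi_j(r)=\max\bigl(0,\,1-j^{-1}\log\log(\e/r)\bigr)
  \]
  vanish near $0$, increase to $1$ as $j\to\infty$, and satisfy
  \[
    r|\chi_j'|\le\frac1j,\qquad
    \int_0^1|\chi_j'|^2\,r\log(\e/r)\,dr=\frac1j .
  \]
  Thus $\|\chi_j'u\|\to0$. It follows that $\|\chi_ju-u\|_1\to0$, and
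  $u\in\dom D_{\min}$.

  Now suppose that~\eqref{eq:cond} fails for some $\varphi$, so that
  $\kappa=\kappa_+$ lies in ${]}{-}1/2,1/2{[}$. Let $y_+$ be a unit
  eigenvector of $B$ for $\kappa$, and put $f=\ip y{y_+}$. The
  functional
  \[
    \ell(u)=\lim_{r\to0}r^{-\kappa}f(r)
    =f(1)-\int_0^1r^{-\kappa}\Bigl(f'-\frac\kappa rf\Bigr)dr
  \]
  is continuous on $\mcW^p$, since $r^{-\kappa}\in L^2$. It therefore
  vanishes on $\mcW^p\cap\dom D_{\min}$. The form with $y=r^\kappa y_+$
  and no other components is $L^2$, and it is closed and co-closed on the
  cone by~\eqref{eq:d}. Cutting it off away from the tip gives an
  element of $\mcW^p$ with $\ell=1$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thmC}}
(i) Here $n$ is odd, so no weight is zero and $D_{0,\theta}$ splits into
an operator on $\barM$ and one on $\mcA$. Hence $D$ is self-adjoint on
$\mcW$, and
\[
  \dom\barD^p=\{u\in\mcW^p\,;\,Du\in\mcW^{p-1}\oplus\mcW^{p+1}\}.
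\]
Condition~\eqref{eq:cond} always holds in the degrees $p\pm1$. So this
is the space of $p$-forms $u\in\dom D_{\max}$ with
$Du\in\dom D_{\min}$.

(ii) The operator $D_{\max}\circ D_{\min}=D_{\min}^*D_{\min}$ is
associated with the form $\|du\|^2+\|\delta u\|^2$ on $\dom D_{\min}$.
It agrees with $\barD^p$ on $p$-forms if and only if
$\mcW^p\subset\dom D_{\min}$. For $p\ne(n+1)/2$, Lemma~\ref{lem:min}
shows that this fails exactly in the case~\eqref{eq:star}.

(iii) Both operators have discrete spectrum, because $\mcW^p$ embeds
compactly in $L^2$ by the proof of Theorem~\ref{thmB}. Suppose that they
have the same eigenvalues $\lambda_1\le\lambda_2\le\cdots$, and let
$(v_k)$ be a corresponding orthonormal eigenbasis of
$D_{\max}\circ D_{\min}$ on $p$-forms. If $\barD^pv_j=\lambda_jv_j$ for
all $j<k$, then $v_k$ minimises the Rayleigh quotient among the forms in
$\mcW^p$ orthogonal to these $v_j$, so $\barD^pv_k=\lambda_kv_k$. By
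induction the operators are equal, which contradicts the proof
of~(ii).\qed

\section{Covering manifolds}
\label{sec:covering}

\subsection*{Proof of Theorem~\ref{thmA}}
Let $p$ be admissible, so that $\lambda_k^p:=\lambda_k^p(0,\theta)$ does
not depend on $\theta$. Since $[0,2\pi]$ is compact, \eqref{eq:conv}
shows that $\lambda_k^p(\eps,\theta)\to\lambda_k^p$ uniformly in
$\theta$.

Choose smooth metrics $\tilde g_\eps$ on $M$ with
$\e^{-\eps}g_\eps\le\tilde g_\eps\le\e^\eps g_\eps$, and let
$\tilde\lambda_k^p(\eps,\theta)$ be their eigenvalues on $p$-forms with
values in the same flat bundle. We compare the two metrics by the
argument of J.~Dodziuk~\cite{D}. By the Hodge decomposition, the
multiplicity of $0$ does not depend on the metric. The positive
eigenvalues are the min-max values of $\|du\|^2/\dist(u,\ker d)^2$ on
$\dom d/\ker d$, in the degrees $p-1$ and $p$ taken together. The metric
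enters this quotient only through $L^2$-norms. Therefore
\[
  \e^{-C\eps}\lambda_k^p(\eps,\theta)\le\tilde\lambda_k^p(\eps,\theta)
  \le\e^{C\eps}\lambda_k^p(\eps,\theta).
\]

Lift $\tilde g_\eps$ to $X$. By Floquet theory \cite[XIII.16]{RS}, the
spectrum on $p$-forms is the union of the bands
\[
  B_k(\eps)=\{\tilde\lambda_k^p(\eps,\theta)\,;\,0\le\theta\le2\pi\},
  \qquad k\ge1 .
\]
All of it is essential, because the translates of an $L^2$ eigenform
tend weakly to zero. We have shown that $B_k(\eps)$ shrinks to the point
$\lambda_k^p$. Whenever $\lambda_k^p<\lambda_{k+1}^p$, the interval
${]}\max B_k(\eps),\min B_{k+1}(\eps){[}$ is therefore a non-empty gap
for all small $\eps$. There are infinitely many such $k$, since
$\lambda_k^p\to\infty$. For the direct sum over the admissible degrees,
the same argument applies to the eigenvalues of these degrees listed
together.\qed

\end{document}
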